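\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\mH{{\mathbb H}}\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}\def\mW{{\mathbb W}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}\def\cA{{\mathcal A}}\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}\def\cQ{{\mathcal Q}}\def\sM{{\mathscr M}}
\def\<{\langle}\def\>{\rangle}
\def\dif{{\rm d}}\def\p{\partial}\def\eps{\epsilon}
\allowdisplaybreaks

\begin{document}
\title[Smooth solutions of SPDEs in Hilbert scales]
{Smooth Solutions of Non-linear SPDEs in Hilbert Scales: Sharp Regularity,
Sharp Moments and the Supercritical Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

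\begin{abstract}
We sharpen X.~Zhang's theorem on nonlinear stochastic evolution equations in a
Hilbert scale $(\mH^s)$. That theorem gives a solution which is bounded in
$\mH^\cN$ and has finite moments. Under the same hypotheses we show that, at
positive times, the solution is continuous in $\mH^s$ for every $s<\cN+1$, with
$p$-th moments at most $e^{Cp^2}$. The noise need not be arbitrarily small
relative to the dissipation, and no coercivity is needed above the level which
controls the Lipschitz constant of the drift. We also obtain global smooth
solutions for drifts that are supercritical with respect to the energy, under an
Osgood condition on the energy flux. Examples show that the range of $s$, the
growth in $p$, the number of coercive levels and the Osgood condition are all
optimal. We give an application to a stochastic Kuramoto--Sivashinsky equation.
\end{abstract}

\maketitle
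\tableofcontents

\section{Introduction}

Two equations on the real line may serve to fix ideas. The first is the
stochastic Burgers and Ginzburg--Landau equation
\begin{equation}\label{BGL}
\dif u=[\p_x^2u+\p_x(u^2)+u-u^3]\dif t+\sum_k\sigma_k(x,u)\dif W^k .
\end{equation}
The second is a Kuramoto--Sivashinsky equation with weakened dissipation:
\begin{equation}\label{KS}
\begin{split}
\dif u={}&\Big[-\frac{\p_x^4}{\log(e+|\p_x|)}u-\p_x^2u+\p_x(u^7)\Big]\dif t\\
&+\sum_k[b_k\p_xu+f_k(u)+h_k]\dif W^k .
\end{split}
\end{equation}
In (\ref{BGL}) the energy controls the nonlinearity with room to spare, while in
(\ref{KS}) it misses by a logarithm. Both equations have the form
\begin{equation}\label{Eq}
\dif u=[\cL u+F(t,u)]\dif t+\sum_kB_k(t,u)\dif W^k,\qquad u(0)=u_0,
\end{equation}
where $\cL$ is self-adjoint and non-positive. Let $\|\cdot\|_s$ be the norm of
the domain $\mH^s$ of $(I-\cL)^{s/2}$.

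Zhang \cite[Theorem 2.2]{Zh} proved a general regularity theorem for (\ref{Eq})
and applied it to (\ref{BGL}) and to the tamed 3D Navier--Stokes equation. His
first hypothesis, $({\bf H}1_N)$, says that $B$ is Lipschitz on $\mH^0$ and that
$F$ is Lipschitz from $\mH^0$ to $\mH^{-1}$ with a constant polynomial in the
$\mH^N$-norms. It also contains an energy inequality and growth bounds. The second
hypothesis, $({\bf H}2_\cN)$ with $\cN\geq N$, requires for $m=1,\dots,\cN$ and
\emph{every} $\delta\in(0,1)$ that
\begin{equation}\label{H2}
\begin{split}
\<u,F(u)\>_m&\leq\tfrac12\|u\|_{m+1}^2+C(1+\|u\|_{m-1})^{C},\\
\sum_k\|B_k(u)\|_m^2&\leq\delta\|u\|_{m+1}^2+C_\delta(1+\|u\|_{m-1})^{C_\delta}.
\end{split}
\end{equation}
For $u_0\in\mH^\cN$ there is then a unique global solution, continuous in $\mH^0$,
such that for all $p$ and $T$
\begin{equation}\label{Old}
\mE\sup_{t\leq T}\|u(t)\|_\cN^p+\mE\int_0^T\|u(t)\|_{\cN+1}^2\dif t<\infty .
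\end{equation}
Continuity in $\mH^\cN$ is obtained under an additional bound on
$\|F(u)\|_{\cN-1}$ \cite[Remark 2.3]{Zh}.

The abstract theory has advanced since then. Global well-posedness is known for
locally monotone coefficients \cite{LR,RSZ} and in the critical variational
setting of Agresti and Veraar \cite{AV}. On the triple
$\mH^1\subset\mH^0\subset\mH^{-1}$, with quadratic coercivity, these results need
$\|F(u)\|_{-1}$ to grow at most linearly in $\|u\|_1$ on bounded sets of $\mH^0$.
This excludes (\ref{KS}). Higher regularity is proved in \cite{AV2,JR,KL} from
norm estimates for the coefficients, rather than from one-sided bounds such as
(\ref{H2}). Moments of order $p>2$ are obtained in \cite{NS,GHV} under coercivity
conditions which become stronger as $p$ grows. By an example of Brze\'zniak and
Veraar \cite{BV}, this dependence on $p$ cannot be avoided in general.

The purpose of this paper is to find out what is really needed in (\ref{H2}), and
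what it really implies. We prove the following.
\begin{enumerate}[(1)]
\item Zhang's hypotheses give almost one more derivative than (\ref{Old}). The
solution is continuous in $\mH^s$ for all $s<\cN+1$ and $t>0$, and up to $t=0$ if
$u_0\in\mH^s$. In particular the additional bound in \cite[Remark 2.3]{Zh} is
superfluous. The $p$-th moments of these norms are at most $e^{Cp^2}$.
\item These conclusions hold under much weaker hypotheses. For $m\leq N$ the usual
coercivity condition, which does not depend on $p$, is enough. For $m>N$ the
numbers $\frac12$ and $\delta$ in (\ref{H2}) may be replaced by arbitrary
constants. The Lipschitz conditions may lose any order $\eta<1$.
\item Global smooth solutions still exist if the energy flux through the frequency
$2^n$ exceeds its critical size by a slowly varying factor $g_n$ with
$\sum1/g_n=\infty$. This covers (\ref{KS}).
\end{enumerate}
Section 4 shows that these results are optimal. They do not contain those of
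\cite{AV}, which allow data in $\mH^0$ and noise of order $\eta=1$. For $\eta=1$
our moment bound is false.

The proof of (1) and (2) starts from the observation that a one-sided bound on a
Lipschitz map is almost a two-sided bound (Lemma \ref{Two}). This is reminiscent
of the local boundedness of monotone operators \cite{Ro}. We combine it with
nonlinear interpolation in the manner of Tartar \cite{Tar}. The condition
$\sum 1/g_n=\infty$ comes from the deterministic hyperdissipative Navier--Stokes
equation, where its sufficiency was conjectured by Tao \cite{T1} and proved by
Barbato, Morandin and Romito \cite{BMR} through a recursion for the energy in
dyadic shells. Our proof of (3) is different. We construct ellipsoids which the
solution leaves only with very small probability. They play the role of the moduli
of continuity in \cite{KNV,DKSV}. Our blow-up examples adapt Tao's device of
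switching on one dyadic interaction at a time \cite[Section 5]{T2}.

Section 2 contains the hypotheses and the two main theorems, and Section 3 their
proofs. Section 4 gives the counterexamples. Equation (\ref{KS}) is treated in
Section 5.

\textsc{Convention}: Constants $C,c>0$ may vary between occurrences and may depend
on $T$, on Sobolev indices and on the constants in the hypotheses. In moment bounds
they may also depend on $u_0$. They do not depend on $p$, $J$ or $R$ unless a
subscript says so.

\section{General Settings and Main Results}

Let $\cL$ be a non-positive self-adjoint operator in a real separable Hilbert
space $\mH$. Put $\cT_t=e^{t\cL}$ and $\Lambda=(I-\cL)^{1/2}$. For $s\in\mR$, let
$\mH^s$ be the Hilbert space with norm $\|u\|_s=\|\Lambda^su\|_\mH$, and let
$\mH^\infty=\bigcap_s\mH^s$. For $u\in\mH^\infty$ and $f\in\mH^{-1}$ we write
$\<u,f\>_m=\<\Lambda^{2m}u,f\>_0$. We often use the interpolation inequality,
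that is, the convexity of $s\mapsto\log\|u\|_s$. For $n\geq0$ define the spectral
projections
$$
\Delta_n=1_{[2^n,2^{n+1})}(\Lambda),\qquad Q_n=1_{[2^n,\infty)}(\Lambda),
\qquad P_n=I-Q_n .
$$

Let $W^k$, $k\geq1$, be independent Brownian motions on a filtered probability
space satisfying the usual conditions. Fix integers $\cN\geq N\geq1$. The
coefficients
$$
F:\mR_+\times\Omega\times\mH^N\to\mH^{-1},\qquad
B=(B_k):\mR_+\times\Omega\times\mH^N\to\mH^0\otimes l^2
$$
are measurable and adapted. We write $\|B\|_s^2=\sum_k\|B_k\|_s^2$ and suppress
$(t,\omega)$. All inequalities are assumed to hold uniformly in these variables.
The hypotheses involve constants $\eta\in[0,1)$, $\theta\in(0,1)$, $K\geq1$ and
$\alpha\geq2$.

\medskip\noindent$({\bf A}1_N)$ We have $\|F(0)\|_{-1}+\|B(0)\|_0\leq K$, and for
$u,v\in\mH^N$
\begin{align*}
\|F(u)-F(v)\|_{-1}&\leq K(1+\|u\|_N+\|v\|_N)^\alpha\|u-v\|_\eta,\\
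\|B(u)-B(v)\|_0&\leq K\|u-v\|_\eta .
\end{align*}
$({\bf A}2_N)$ For $u\in\mH^\infty$ and $1\leq m\leq N$,
\begin{align}
\<u,F(u)\>_0&\leq(1-\theta)\|u\|_1^2+K(1+\|u\|_0^2),\label{En}\\
2\<u,F(u)\>_m+\|B(u)\|_m^2&\leq(2-\theta)\|u\|_{m+1}^2+K(1+\|u\|_{m-1})^\alpha .
\label{Co}
\end{align}
$({\bf A}3_\cN)$ For $u\in\mH^\infty$,
\begin{align}
\<u,F(u)\>_m&\leq K(1+\|u\|_{m-1})^\alpha(1+\|u\|_{m+1}^2),
&&N<m\leq\cN,\label{GF}\\
\|B(u)\|_m&\leq K(1+\|u\|_{m-1})^\alpha(1+\|u\|_{m+1}),
&&1\leq m\leq\cN.\label{GB}
\end{align}

By a \emph{solution} we mean an adapted process whose paths are almost surely
continuous in $\mH^0$ and locally bounded in $\mH^N$, and which satisfies the
integrated form of (\ref{Eq}) in $\mH^{-1}$. Set
$$
\beta=\frac{2-\eta}{1-\eta}.
$$

\begin{theorem}\label{Main1}
Assume $({\bf A}1_N)$, $({\bf A}2_N)$ and $({\bf A}3_\cN)$. For every
$u_0\in\mH^N$, equation (\ref{Eq}) has a unique global solution, and for every
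$T>0$ the following hold.
\begin{enumerate}[(i)]
\item $\mE\int_0^T\|u(t)\|_{N+1}^2\dif t<\infty$.
\item Let $N\leq s<\cN+1$ and $0<t_0<T$. Then $u\in C([t_0,T];\mH^s)$ almost
surely, and there is a constant $C$ such that
\begin{equation}\label{Mom}
\mE\sup_{t\in[t_0,T]}\|u(t)\|_s^p\leq\exp(Cp^\beta)\qquad\text{for all }p\geq1 .
\end{equation}
If $u_0\in\mH^s$, one may take $t_0=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite{Zh} imply ours with $\eta=0$ and $\theta=\frac12$, so that
$\beta=2$. Only $\delta=\frac12$ is used in (\ref{H2}). They also imply ours with
$N$ replaced by $\cN$, and this choice gives (\ref{Old}). The bound on
$\|F(u)\|_0$ assumed in \cite{Zh}, together with (i), shows that the equation then
holds in $\mH^0$. Thus Theorem \ref{Main1} contains \cite[Theorem 2.2]{Zh}, and
(ii) applies to every equation covered by that theorem.
\end{remark}

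To treat critical and supercritical drifts, we weaken (\ref{Co}) for $m=1$ and
assume a bound on the energy flux. Fix $\rho>0$, $\kappa\in(0,1]$, and a
non-decreasing sequence $(g_n)_{n\geq1}$ with $g_1\geq1$ and $g_{n+1}/g_n\to1$.
The amplitude and the dissipation seen from the frequency $2^n$ are
$$
\cA_n(u)=\sup_{j\geq0}2^{-\kappa(n-j)^+}\|\Delta_ju\|_0,\qquad
\cD_n(u)=\sum_{j\geq0}2^{-\kappa|n-j|}\|\Delta_ju\|_1^2 .
$$
Put $\sigma=\frac14\min(\kappa,1-\eta)$.

\medskip\noindent$({\bf A}2^*_N)$ Condition $({\bf A}2_N)$ holds, except that in
(\ref{Co}) with $m=1$ the norm $\|u\|_0$ is replaced by $\|u\|_\sigma$. Moreover,
for $u\in\mH^\infty$ and $n\geq1$,
\begin{equation}\label{Flux}
\<Q_nu,F(u)\>_0\leq(1-\theta)\|Q_nu\|_1^2+g_n\cA_n(u)^\rho\cD_n(u)
+K2^{-\kappa n}(1+\|u\|_0)^\alpha .
\end{equation}
Bounded sequences $(g_n)$ correspond to critical drifts.

\begin{theorem}\label{Main2}
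Assume $({\bf A}1_N)$, $({\bf A}2^*_N)$, $({\bf A}3_\cN)$ and
\begin{equation}\label{Osg}
\sum_{n\geq1}\frac1{g_n}=\infty .
\end{equation}
For every $u_0\in\mH^N$, equation (\ref{Eq}) has a unique global solution. Its
paths have the continuity properties stated in Theorem \ref{Main1}(ii), and
$\mE\sup_{t\leq T}\|u(t)\|_0^p\leq\exp(Cp^\beta)$. Let
$\nu(y)=\min\{n\geq1:\sum_{j=1}^n1/g_j\geq y\}$. Then for all
$R\geq1+\|u_0\|_N$,
\begin{equation}\label{Tail}
\mP\Big(\sup_{t\leq T}\|u(t)\|_0<R,\
\sup_{t\leq T}\|u(t)\|_N>2^{C\nu(CR^\rho)}\Big)\leq Ce^{-R},
\end{equation}
where $C$ does not depend on $u_0$.
\end{theorem}

\section{Proof of Main Theorems}

In this section we assume the hypotheses of one of the two theorems. Put
$s_m=m-1$, except that $s_1=\sigma$ under $({\bf A}2_N^*)$. Put also
$\bar m=\max(N,m-1)$.

\subsection{Two-Sided Bounds for the Coefficients}
By (\ref{GF}) if $m>N$, and by (\ref{Co}) if $m=N$, we have
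\begin{equation}\label{One}
\<v,F(v)\>_m\leq C(1+\|v\|_{\bar m})^\alpha(1+\|v\|_{m+1}^2),
\qquad v\in\mH^\infty,\ N\leq m\leq\cN .
\end{equation}
This controls $F(v)$ in one direction only. We reach the other directions by
changing the high frequencies of $v$, which has little effect on the lower
frequencies of $F(v)$.

\begin{lemma}\label{Two}
For $N\leq m\leq\cN$ and $u\in\mH^\infty$,
$$
\sup_{n\geq0}\|\Delta_nF(u)\|_{m-1}\leq
C(1+\|u\|_{\bar m})^\alpha\Big(1+\sum_{j\geq0}\|\Delta_ju\|_{m+1}\Big).
$$
\end{lemma}
\begin{proof}
Write $R=1+\|u\|_{\bar m}$, $x_j=\|\Delta_ju\|_{m+1}$, $S=1+\sum_jx_j$ and
$y_j=\|\Delta_jF(u)\|_{m-1}$. Each $y_j$ is finite. Fix $n$ with $y_n>0$ and set
$$
A=1+2\sum_{j<n}x_j,\qquad h=\frac A{y_n}\Lambda^{-2}\Delta_nF(u),\qquad
v=P_nu+h .
$$
Then $\|h\|_{m+1}=A\leq2S$, $\<h,F(u)\>_m=Ay_n$ and $\|v\|_{m+1}\leq2A$.

Let $d=m+1-\bar m\in\{1,2\}$. Since $x_j\leq2^{(j+1)d}R$, we have
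$A\leq5\cdot2^{nd}R$. Hence $\|h\|_{\bar m}\leq5R$ and $\|v\|_{\bar m}\leq6R$.
Moreover
$$
\|v-u\|_\eta\leq\|h-Q_nu\|_1\leq2^{-nm}(A+\|u\|_{m+1})\leq3\cdot2^{-nm}S .
$$
So $({\bf A}1_N)$ gives, for all $j\leq n$,
$$
\|\Delta_j(F(v)-F(u))\|_{m-1}\leq2^{(n+1)m}\|F(v)-F(u)\|_{-1}
\leq CR^\alpha S=:E .
$$
Applying (\ref{One}) to $v$, we obtain
\begin{align*}
CR^\alpha A^2&\geq\<h,F(v)\>_m+\sum_{j<n}\<\Delta_ju,F(v)\>_m\\
&\geq A(y_n-E)-\frac A2\Big(\max_{j<n}y_j+E\Big),
\end{align*}
where an empty maximum is zero. Division by $A$ yields
$y_n\leq\frac12\max_{j<n}y_j+C'R^\alpha S$, with $C'$ independent of $n$. By
induction, $y_n\leq2C'R^\alpha S$ for all $n$.
\end{proof}

The coefficients are of lower order at level $0$, so interpolation makes them of
lower order at all levels below $m$.

\begin{lemma}\label{Int}
Let $1\leq m\leq\cN$, $\eta<s<m+1$ and $0\leq r<\frac{m(s-\eta)}{m+1-\eta}$. For
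$u\in\mH^s\cap\mH^{\bar m}$,
\begin{align}
\|B(u)\|_r&\leq C(1+\|u\|_{m-1})^\alpha(1+\|u\|_s),\label{IB}\\
\|F(u)\|_{r-1}&\leq C(1+\|u\|_{\bar m})^\alpha(1+\|u\|_s)
\quad\text{if }m\geq N.\label{IF}
\end{align}
\end{lemma}
\begin{proof}
For (\ref{IB}) let $G=B$ and $R=1+\|u\|_{m-1}$. For (\ref{IF}) let
$G=\Lambda^{-1}F$ and $R=1+\|u\|_{\bar m}$. Given $n$, put
$\mu=2^{nm/(m+1-\eta)}$ and $v=1_{[1,\mu]}(\Lambda)u\in\mH^\infty$. Then
$$
\|u-v\|_\eta\leq\mu^{\eta-s}\|u\|_s,\qquad
\sum_j\|\Delta_jv\|_{m+1}\leq C\mu^{m+1-s}\|u\|_s .
$$
Estimate $G(u)-G(v)$ by $({\bf A}1_N)$, and $G(v)$ by (\ref{GB}) or
Lemma \ref{Two}. This gives
$$
\|\Delta_nG(u)\|_0\leq CR^\alpha\big(\mu^{\eta-s}+2^{-nm}\mu^{m+1-s}\big)
(1+\|u\|_s).
$$
Both terms in the bracket equal $2^{-nm(s-\eta)/(m+1-\eta)}$. Multiply by
$2^{(n+1)r}$ and sum over $n$.
\end{proof}

\subsection{Regularized Stochastic Differential Equations}
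For $J\geq1$ consider
\begin{equation}\label{Gal}
\dif u^J=[\cL u^J+P_JF(u^J)]\dif t+\sum_kP_JB_k(u^J)\dif W^k,
\qquad u^J(0)=P_Ju_0 .
\end{equation}
All the norms $\|\cdot\|_s$ are equivalent on the Hilbert space
$P_J\mH\subset\mH^\infty$, and the coefficients are Lipschitz on its bounded sets.
Thus (\ref{Gal}) has a unique maximal solution. Fix $T>0$ and write
$$
X^J_s=\sup_{t\leq T}\|u^J(t)\|_s,\qquad R_0=1+\|u_0\|_N .
$$
We say that a family of non-negative random variables $Y$ is \emph{of class} $\sM$
if $\mE Y^p\leq\exp(Cp^\beta)$ for all $p\geq1$, with one constant $C$. This
property is preserved by sums, products and positive powers.

\begin{lemma}\label{Lev0}
The process $u^J$ does not explode, and $(X_0^J)_J$ is of class $\sM$.
\end{lemma}
\begin{proof}
Let $Y=1+\|u^J\|_0^2$ and $p\geq1$. By It\^o's formula and (\ref{En}), the drift of
$Y^p$ is at most
$$
pY^{p-1}\big[-2\theta\|u^J\|_1^2+CY+2p\|B(u^J)\|_0^2\big].
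$$
By $({\bf A}1_N)$, interpolation and Young's inequality,
$$
2p\|B(u^J)\|_0^2\leq4pK^2(1+\|u^J\|_\eta^2)
\leq\theta\|u^J\|_1^2+Cp^{1/(1-\eta)}Y .
$$
Hence $e^{-Cp^\beta t}Y^p$, stopped on leaving any ball, is a supermartingale. The
maximal inequality excludes explosion and gives
$\mP(X_0^J\geq R)\leq e^{Cp^\beta}R^{-2p}$. Integrate against $pR^{p-1}\dif R$ over
$R\geq1$.
\end{proof}

For a Borel function $w$ on $[1,\infty)$ which lies between positive multiples of
$1$ and $\lambda^{2N}$, put $\<u,v\>_w=\<w(\Lambda)u,v\>_0$ and
\begin{gather*}
V(u)=\|u\|_w^2,\qquad D(u)=\|\Lambda u\|_w^2,\qquad
\cQ(u)=\sum_k\<u,B_k(u)\>_w^2,\\
\cG(u)=-2D(u)+2V(u)+2\<u,F(u)\>_w+\|B(u)\|_w^2 .
\end{gather*}
The process $V(u^J)$ has drift at most $\cG(u^J)$, and its quadratic variation has
density $4\cQ(u^J)$.

\begin{lemma}\label{Exit}
Let $s\geq0$, $R\geq1$, $\Theta\geq0$ and $V(u_0)\leq\frac12$. Suppose that
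\begin{equation}\label{Ly}
\cG(u)+8R\cQ(u)\leq\Theta\,1_{\{V(u)\leq1/2\}}
\end{equation}
for all $u\in\mH^\infty$ with $\|u\|_s\leq R$ and $V(u)\leq1$. Then
$$
\mP\Big(X_s^J<R,\ \sup_{t\leq T}V(u^J(t))\geq1\Big)\leq(1+4R\Theta T)e^{-2R}.
$$
\end{lemma}
\begin{proof}
Let $\tau=T\wedge\inf\{t:\|u^J\|_s\geq R\text{ or }V(u^J)\geq1\}$. Before $\tau$,
the drift of $e^{4RV(u^J)}$ is at most
$4Re^{4RV}(\cG+8R\cQ)\leq4R\Theta e^{2R}$. Therefore
$\mE e^{4RV(u^J(\tau))}\leq(1+4R\Theta T)e^{2R}$. On the event in question we have
$V(u^J(\tau))=1$.
\end{proof}

\begin{lemma}\label{Rung}
There is $C_1\geq2$ such that for $1\leq m\leq N$ and $R\geq R_0$,
$$
\mP\big(X^J_{s_m}<R,\ X_m^J\geq C_1R^{C_1}\big)\leq Ce^{-R}.
$$
\end{lemma}
\begin{proof}
By (\ref{Co}) and $\|u\|_m^2\leq\|u\|_{m-1}\|u\|_{m+1}$,
\begin{equation}\label{Dis}
2\<u,\cL u+F(u)\>_m+\|B(u)\|_m^2\leq
-\frac\theta2\|u\|_{m+1}^2+C(1+\|u\|_{s_m})^\alpha .
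\end{equation}
Take $M=C_1R^{C_1}$ and $w(\lambda)=\lambda^{2m}/M^2$. Let $\|u\|_{s_m}\leq R$ and
$V(u)\leq1$. Then (\ref{Dis}) gives $\cG\leq-\frac\theta2D+CR^\alpha M^{-2}$.

Put $\eps=\frac{1-\eta}{2m}$. Since $m\eps<1-\eta$, we may use (\ref{IB}) with
$r=m-1$ and $s=m-\eps$. As $\|u\|_{m-\eps}\leq R^\eps M^{1-\eps}$, we get
$\|B(u)\|_{m-1}\leq CR^{\alpha+1}M^{1-\eps}$. Consequently
$$
\cQ\leq M^{-4}\|u\|_{m+1}^2\|B(u)\|_{m-1}^2\leq CR^{2\alpha+2}M^{-2\eps}D .
$$
For $C_1$ large enough, $\cG+8R\cQ\leq-\frac\theta4D+\frac\theta8$. Since
$D\geq V$, condition (\ref{Ly}) holds with $\Theta=\theta/8$. Finally
$V(u_0)\leq R^2/M^2\leq\frac12$, so Lemma \ref{Exit} applies.
\end{proof}

The next lemma is the only place where (\ref{Flux}) and (\ref{Osg}) are used.

\begin{lemma}\label{Ell}
Under the hypotheses of Theorem \ref{Main2}, for $R\geq R_0$,
$$
\mP\big(X_0^J<R,\ X_\sigma^J\geq2^{C\nu(CR^\rho)}\big)\leq Ce^{-R}.
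$$
\end{lemma}
\begin{proof}
\emph{The weight.} Let $C_\kappa=\sum_{j\in\mathbb Z}2^{-\kappa|j|/2}$ and
$c_1=\theta\rho/(4C_\kappa)$. Fix $n_1\geq1$ such that
$g_{n+1}\leq2^{\sigma\rho}g_n$ for $n\geq n_1$. For an integer $n_0\geq n_1$ to be
chosen, define $a_n>0$ by
\begin{equation}\label{Rec}
a_n=2R\quad(n\leq n_0),\qquad
a_n^\rho=\max\Big(2^{-\sigma\rho}a_{n-1}^\rho,\
a_{n-1}^\rho-\frac{c_1}{g_n}\Big)\quad(n>n_0).
\end{equation}
Let $w$ equal $w_n:=a_n^{-2}$ on $[2^n,2^{n+1})$. Then
$w_{n-1}\leq w_n\leq4^\sigma w_{n-1}$, so
$w_0\leq w(\lambda)\leq w_0\lambda^{2\sigma}$ and $V(u_0)\leq\frac14$. Also
\begin{equation}\label{Inc}
\frac{w_n-w_{n-1}}{w_n}\leq\frac2\rho\log\frac{a_{n-1}^\rho}{a_n^\rho}
\leq\frac{2c_1}{\rho\,g_na_n^\rho}.
\end{equation}

The first entry in (\ref{Rec}) is the maximum exactly when
$(1-2^{-\sigma\rho})g_na_{n-1}^\rho\leq c_1$. If this holds for some $n>n_0$, then
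it holds for $n+1$, by the choice of $n_1$. Put $n_*=\nu(n_0+(2R)^\rho/c_1)$. Since
$g_j\geq1$, we have $c_1\sum_{n_0<j\leq n_*}1/g_j\geq(2R)^\rho$. As $a_{n_*}>0$,
the first entry must be the maximum for some $n\in(n_0,n_*]$, and hence for all
larger $n$. Thus $a_n\leq2R\,2^{\sigma(n_*-n)}$ for every $n$, and
\begin{equation}\label{Emb}
\|u\|_\sigma\leq2R\,2^{\sigma(n_*+1)}V(u)^{1/2}.
\end{equation}

\emph{The drift.} Let $u\in\mH^\infty$ with $\|u\|_0\leq R$ and $V(u)\leq1$. Then
$\|\Delta_ju\|_0\leq a_j\leq2^{\sigma(n-j)^+}a_n$, so $\cA_n(u)\leq a_n$. By
(\ref{Inc}) and $w_n\leq2^{\kappa|n-j|/2}w_j$,
$$
\sum_{n\geq1}(w_n-w_{n-1})g_n\cA_n^\rho\cD_n
\leq\frac{2c_1}\rho\sum_{n\geq1}w_n\cD_n
\leq\frac{2c_1C_\kappa}\rho D=\frac\theta2D .
$$
Now $w(\Lambda)=w_0I+\sum_{n\geq1}(w_n-w_{n-1})Q_n$, and
$\sum_nw_n2^{-\kappa n}\leq C$. Adding (\ref{En}) and (\ref{Flux}) with these
non-negative coefficients, we find
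$$
\<u,F(u)\>_w\leq\Big(1-\frac\theta2\Big)D+CR^\alpha .
$$

\emph{The noise.} Use (\ref{IB}) with $m=1$, $r=\sigma$ and $s=\frac{3+\eta}4<1$.
Since $w_0\|u\|_s^2\leq V^{1-s}D^s$ and $V\leq1$,
$$
\cQ\leq\|B(u)\|_w^2\leq w_0\|B(u)\|_\sigma^2\leq CR^{2\alpha}(1+D^s).
$$
By Young's inequality, $\cG+8R\cQ\leq-\frac\theta2D+\Theta$, where $\Theta=CR^C$
does not depend on $n_0$.

\emph{Choice of $n_0$.} The blocks $n\leq n_0$ contribute at most $\frac14$ to $V$.
Hence $V>\frac12$ implies $D\geq4^{n_0}$. Let $n_0\geq n_1$ be the least integer
with $\theta4^{n_0}\geq2\Theta$. Then (\ref{Ly}) holds for $\|u\|_0\leq R$ and
$V(u)\leq1$. Moreover $n_0\leq C(1+\log R)\leq CR^\rho$, so
$n_*\leq\nu(CR^\rho)$. The result follows from Lemma \ref{Exit}, (\ref{Emb}) and
the inequality $\nu(y)\geq y$.
\end{proof}

\begin{proposition}\label{Apr}
Let $\Psi(R)=CR^C$ in the setting of Theorem \ref{Main1}, and
$\Psi(R)=2^{C\nu(CR^\rho)}$ in that of Theorem \ref{Main2}, with $C$ large. Then
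\begin{equation}\label{TJ}
\mP\big(X_0^J<R,\ X_N^J\geq\Psi(R)\big)\leq Ce^{-R},\qquad R\geq R_0 .
\end{equation}
The family $(X_N^J)_J$ is bounded in probability, and in the first setting it is of
class $\sM$. For every stopping time $\tau\leq T$,
\begin{equation}\label{L2}
\frac\theta2\,\mE\int_0^\tau\|u^J\|_{N+1}^2\dif t\leq
\|u_0\|_N^2+C\,\mE\int_0^\tau(1+\|u^J\|_N)^\alpha\dif t .
\end{equation}
\end{proposition}
\begin{proof}
Let $R^{(0)}=R$ in the first setting and $R^{(0)}=2^{C\nu(CR^\rho)}\geq R$ in the
second. Put $R^{(m)}=C_1(R^{(m-1)})^{C_1}$. Apply Lemma \ref{Rung} with radius
$R^{(m-1)}$ for $m=1,\dots,N$, and in the second setting also Lemma \ref{Ell}.
Adding the probabilities gives (\ref{TJ}). Therefore
$$
\mP(X_N^J\geq\Psi(R))\leq\mP(X_0^J\geq R)+Ce^{-R}.
$$
By Lemma \ref{Lev0}, the right side tends to $0$ uniformly in $J$ as $R\to\infty$.
In the first setting, integration shows that $Z=\Psi^{-1}(X_N^J)$ satisfies
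$\mE Z^p\leq R_0^p+\mE(X_0^J)^p+Cp^p$. So $Z$ and $X_N^J$ are of class $\sM$.
Inequality (\ref{L2}) follows from It\^o's formula and (\ref{Dis}).
\end{proof}

\subsection{Convergence of $u^J(t)$}

\begin{lemma}\label{Conv}
The processes $u^J$ converge in probability in $C([0,T];\mH^0)$ to a solution of
(\ref{Eq}) on $[0,T]$. Solutions are unique under $({\bf A}1_N)$ alone.
\end{lemma}
\begin{proof}
Let $J<J'$, $v=u^{J'}-u^J$ and
$\tau=T\wedge\inf\{t:\|u^J\|_N\vee\|u^{J'}\|_N\geq R\}$. Before $\tau$, by
$({\bf A}1_N)$,
\begin{align*}
\<v,P_{J'}F(u^{J'})-P_JF(u^J)\>_0
&=\<v,F(u^{J'})-F(u^J)\>_0+\<Q_Ju^{J'},F(u^J)\>_0\\
&\leq C_R\|v\|_1\|v\|_\eta+C_R2^{-J}\|u^{J'}\|_2 .
\end{align*}
By orthogonality and (\ref{GB}) with $m=1$,
\begin{align*}
\|P_{J'}B(u^{J'})-P_JB(u^J)\|_0^2
&\leq\|B(u^{J'})-B(u^J)\|_0^2+\|Q_JB(u^{J'})\|_0^2\\
&\leq K^2\|v\|_\eta^2+C_R4^{-J}(1+\|u^{J'}\|_2^2).
\end{align*}
Since $\eta<1$ and $\<v,\cL v\>_0=\|v\|_0^2-\|v\|_1^2$, the drift of $\|v\|_0^2$ is
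at most
$$
C_R\|v\|_0^2+C_R2^{-J}(1+\|u^{J'}\|_2^2).
$$
Apply It\^o's formula to $e^{-C_Rt}\|v\|_0^2$, and stop at $\tau$ or when
$\|v\|_0\geq\eps$, whichever comes first. With (\ref{L2}) we get, for $R\geq R_0$,
$$
\eps^2\,\mP\Big(\sup_{t\leq\tau}\|v\|_0\geq\eps\Big)
\leq C_R(\|Q_Ju_0\|_0^2+2^{-J}).
$$
By Proposition \ref{Apr}, $\mP(\tau<T)\to0$ as $R\to\infty$, uniformly in $J,J'$.
Hence $(u^J)$ is Cauchy in probability in $C([0,T];\mH^0)$. Call its limit $u$.

Along a subsequence the convergence is almost sure. The norms $\|\cdot\|_s$ are
lower semicontinuous on $\mH^0$, so along this subsequence
\begin{equation}\label{Lsc}
\|u(t)\|_s\leq\liminf_J\|u^J(t)\|_s\qquad(t\leq T,\ s\geq0).
\end{equation}
By Fatou's lemma, $\sup_{t\leq T}\|u\|_N<\infty$ almost surely. By interpolation,
$u^J\to u$ in probability in $C([0,T];\mH^\eta)$. Now $({\bf A}1_N)$ and dominated
convergence show that $P_JF(u^J)\to F(u)$ in $L^2(0,T;\mH^{-1})$ and
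$P_JB(u^J)\to B(u)$ in $L^2(0,T;\mH^0\otimes l^2)$, in probability. We may
therefore pass to the limit in (\ref{Gal}) in $\mH^{-2}$. All terms of the limit
equation belong to $\mH^{-1}$.

Finally, let $v$ be the difference of two solutions, stopped when one of their
$\mH^N$-norms exceeds $R$. It\^o's formula for the triple
$\mH^1\subset\mH^0\subset\mH^{-1}$ (see \cite{KR}) and $({\bf A}1_N)$ show that the
drift of $\|v\|_0^2$ is at most $C_R\|v\|_0^2$. Gronwall's inequality gives $v=0$.
\end{proof}

By uniqueness, the solutions on the intervals $[0,T]$ define a global solution $u$.

\subsection{Higher Regularity}

\begin{proposition}\label{Boot}
Let $\tau\leq\infty$ be a stopping time such that
$X=\sup_{t\leq T\wedge\tau}\|u(t)\|_N$ is of class $\sM$. Put
$\tilde u(t)=\cT_{t-t\wedge\tau}u(t\wedge\tau)$. Let $N\leq s_*<\cN+1$ and
$0<t_0<T$. Then $\tilde u\in C([t_0,T];\mH^{s_*})$ almost surely, and
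$\sup_{[t_0,T]}\|\tilde u\|_{s_*}$ is of class $\sM$. If $u_0\in\mH^{s_*}$, one may
take $t_0=0$.
\end{proposition}
\begin{proof}
We have $\sup_{[0,T]}\|\tilde u\|_N\leq X$. Put
$f(t)=1_{\{t\leq\tau\}}F(\tilde u(t))$ and $G(t)=1_{\{t\leq\tau\}}B(\tilde u(t))$.
Variation of constants for $P_J\tilde u$, followed by $J\to\infty$, gives for
$t\geq t_1\geq0$
\begin{equation}\label{Mild}
\tilde u(t)=\cT_{t-t_1}\tilde u(t_1)+\int_{t_1}^t\cT_{t-t'}f(t')\dif t'
+\int_{t_1}^t\cT_{t-t'}G(t')\dif W(t').
\end{equation}
Set
$$
\delta=\frac{(1-\eta)\min(1,\cN+1-s_*)}{3(\cN+1)} .
$$
Suppose that $\sup_{[t_1,T]}\|\tilde u\|_s$ is of class $\sM$ for some
$s\in[N,s_*]$. We claim that both integrals in (\ref{Mild}) are continuous in
$\mH^{s+\delta}$, with suprema of class $\sM$.

Take $m=\min(\cN,\lfloor s\rfloor+1)$. Then $m\geq N$, $\bar m\leq s<m+1$, and
$$
\frac{m(s-\eta)}{m+1-\eta}=s-1+\frac{(1-\eta)(m+1-s)}{m+1-\eta}\geq s-1+3\delta .
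$$
Hence Lemma \ref{Int} applies with $r=s-1+2\delta$. It gives
$$
\|f(t)\|_{r-1}+\|G(t)\|_r\leq
Y:=C\Big(1+\sup_{[t_1,T]}\|\tilde u\|_s\Big)^{\alpha+1},\qquad t\in[t_1,T],
$$
and $Y$ is of class $\sM$. The norm of $\cT_t:\mH^{r-1}\to\mH^{s+\delta}$ is at most
$Ct^{-1+\delta/2}$, which proves the claim for the first integral.

For the second we use the factorization formula \cite[Section 5.3]{DZ} with
$\gamma=\frac12-\frac\delta4$. It expresses the integral as
$$
\frac{\sin\pi\gamma}{\pi}\int_{t_1}^t(t-t')^{\gamma-1}\cT_{t-t'}Z(t')\dif t',
\quad Z(t)=\int_{t_1}^t(t-t')^{-\gamma}\cT_{t-t'}G(t')\dif W(t').
$$
By the Burkholder--Davis--Gundy inequality,
$\|Z(t)\|_{L^p(\Omega;\mH^r)}\leq Cp\|Y\|_{L^p(\Omega)}$ for $p\geq2$. The norm of
$t^{\gamma-1}\cT_t:\mH^r\to\mH^{s+\delta}$ is at most $Ct^{-1+\delta/4}$. So, for a
fixed $p_0>4/\delta$, convolution with this kernel maps $L^{p_0}(t_1,T;\mH^r)$
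boundedly into $C([t_1,T];\mH^{s+\delta})$. For $p\geq p_0$ the supremum of the
second integral therefore has $L^p(\Omega)$-norm at most $Cp\|Y\|_{L^p(\Omega)}$.
The claim follows.

For $t_2>t_1$, the first term in (\ref{Mild}) is continuous on $[t_2,T]$ in
$\mH^{s_*}$, with norm at most $C_{t_1,t_2}X$. Thus we pass from the index $s$ on
$[t_1,T]$ to the index $\min(s+\delta,s_*)$ on $[t_2,T]$, and we gain continuity.
Start from $s=N$ and $t_1=0$, and repeat this step finitely many times, at least
once, with left endpoints increasing to $t_0$. If $u_0\in\mH^{s_*}$, then
$\cT_tu_0$ is continuous in $\mH^{s_*}$ on $[0,T]$, and all left endpoints may be
taken to be $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Lemma \ref{Conv} gives existence and uniqueness. By Proposition \ref{Apr},
(\ref{Lsc}) and Fatou's lemma, $\sup_{t\leq T}\|u\|_N$ is of class $\sM$ and (i)
holds. Proposition \ref{Boot} with $\tau=\infty$ gives (ii).
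\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Lemma \ref{Conv} gives existence and uniqueness, and Lemma \ref{Lev0} gives the
moments of the $\mH^0$-norm. On the event in (\ref{Tail}), the event in (\ref{TJ})
occurs for all large $J$ of the subsequence in (\ref{Lsc}). So Fatou's lemma yields
(\ref{Tail}). For the continuity of paths, apply Proposition \ref{Boot} with
$\tau=\inf\{t:\|u(t)\|_N>R\}$, $R\geq R_0$. Then $X\leq R$ by lower
semicontinuity, and $\tilde u=u$ on $[0,\tau]$. Let $R\to\infty$.
\end{proof}

\section{Optimality of the Main Results}

In this section $\mH$ has an orthonormal basis $(e_n)_{n\geq0}$ with
$\Lambda e_n=2^ne_n$. The coefficients may depend on $(t,\omega)$, as they may in
\cite{Zh}. The examples concern the abstract theorems, and make no claim about any
particular SPDE.

\begin{theorem}\label{Sharp}
\begin{enumerate}[(a)]
\item For every $\cN$ there are coefficients satisfying the hypotheses of \cite{Zh}
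for which $u_0=0$ and $u(1)\notin\mH^{\cN+1}$.
\item For every $\eta\in[0,1)$ there are coefficients as in Theorem \ref{Main1} and
$u_0\in\mH^\infty$ such that $\mE\|u(1)\|_0^p\geq\exp(cp^\beta)$ for large $p$. If
$\eta=1$ is allowed, this moment can be infinite for all $p>3$.
\item For every $N$, global existence in Theorem \ref{Main1} fails if (\ref{Co}) is
replaced by (\ref{GF}) for the single index $m=N$.
\item Let $\rho$, $\kappa$ and $(g_n)$ be as in Section 2, and let $N>1/\rho$. If
(\ref{Osg}) fails, there are coefficients satisfying all the other hypotheses of
Theorem \ref{Main2}, for every $\cN$, and a datum in $\mH^\infty$ whose solution
blows up.

If (\ref{Osg}) holds, then for every large $R$ there are such coefficients, with
constants independent of $R$, for which
$$
\|u_0\|_N=\sup_{t\leq2}\|u(t)\|_0=R,\qquad
\sup_{t\leq2}\|u(t)\|_1\geq2^{\nu(cR^\rho)-1}.
$$
Even for $g_n\equiv1$, it can happen that $\mE\sup_{t\leq3}\|u(t)\|_1^p=\infty$ for
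all $p>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $B=0$. Let $F(t)=2^{-n(\cN-1)}e_n$ for $t\in[1-4^{-n},1-4^{-n-1})$,
$n\geq0$, and $F(t)=0$ for $t\geq1$. Since $\|F\|_{\cN-1}\leq1$, the hypotheses of
\cite{Zh} hold. But $\<u(1),e_n\>_0\geq\frac3{4e}2^{-n(\cN+1)}$ for all $n$.

(b) We use the example of \cite{BV} with a general order. Take $F=0$, one Brownian
motion, $B(u)=\Lambda^\eta u$ and $u_0=\sum_n2^{-n^2}e_n$. The inequalities in
$({\bf A}1_N)$--$({\bf A}3_\cN)$ hold for each $\eta\in[0,1]$, and
$$
\mE|\<u(1),e_n\>_0|^p=2^{-pn^2}
\exp\Big(-p(4^n-1)+\tfrac12p(p-1)4^{\eta n}\Big).
$$
If $\eta<1$, take the largest $n$ with $4^{(1-\eta)n}\leq(p-1)/4$. The right side is
then at least $\exp(p4^n-pn^2)\geq\exp(cp^\beta)$ for large $p$. If $\eta=1$ and
$p>3$, it tends to infinity with $n$.

\emph{A construction for (c) and (d).} Take $B=0$, fix an integer $l\geq0$, and use
the coordinates $x_j=2^{jl}\<u,e_j\>_0$. The solution starts from a positive
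multiple of $e_0$ at time $t_0=0$. During the $n$-th stage $[t_{n-1},t_n)$, write
$(x_{n-1},x_n)=(r\cos\phi,r\sin\phi)$. In this stage $F$ is the vector field
$$
4^n\omega_n(r,\phi)\,(-x_n,\ x_{n-1})
$$
in the coordinates $(x_{n-1},x_n)$, and its other components vanish. The rate
$\omega_n\geq0$ is specified below. We let $t_n$ be the time at which our solution
reaches $\phi=\pi/2$, so that $u(t_n)$ is a positive multiple of $e_n$. Outside the
stages we put $F=0$. For an arbitrary $u$ we have, during stage $n$,
\begin{equation}\label{Pair}
\<u,F(u)\>_m=4^n\omega_n\big(4^{n(m-l)}-4^{(n-1)(m-l)}\big)x_{n-1}x_n .
\end{equation}
Along the solution, $0\geq\dot r\geq-4^nr$ and
$\dot\phi\geq4^n(\omega_n-\frac38)$. As long as $\omega_n\geq1$, this gives
\begin{equation}\label{Loss}
\dot\phi\geq\tfrac12\,4^n\omega_n,\qquad
\frac{\dif\log r}{\dif\phi}\geq-\frac2{\omega_n}.
\end{equation}
In that case stage $n$ lasts at most $\pi4^{-n}$, so all stages end before time $2$.

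(c) Take $l=N-1$, $u_0=e_0$ and $\omega_n=20\chi(\phi)\min(1,2^nr^2)$. Here $\chi$
is smooth and $2\pi$-periodic, $0\leq\chi\leq1$, $\chi=1$ on $[0,\pi/2]$, and
$\sin\phi\cos\phi\geq-\eps$ on the support of $\chi$.

By (\ref{Pair}), $\<u,F(u)\>_m\leq C_m\|u\|_{m+1}^2$ for all $m$. For $m<N$ the
bracket in (\ref{Pair}) is non-positive, so
$\<u,F(u)\>_m\leq C_N\eps\|u\|_{m+1}^2$. For small $\eps$ we obtain (\ref{En}), and
(\ref{Co}) for $m<N$. The gradient of the planar map $\omega_n\cdot(-x_n,x_{n-1})$
is at most $C2^nr^2$, and $2^nr\leq2\|u\|_N$. Hence $({\bf A}1_N)$ holds with
$\eta=0$ and $\alpha=2$.

By (\ref{Loss}) and a continuity argument, throughout stage $n$ we have
$r\geq e^{-\pi n/20}>2^{-n/2}$ and $\omega_n=20$. Therefore
$\|u(t_n)\|_N\geq2^{n/2}$. By the uniqueness in Lemma \ref{Conv}, there is no
solution on $[0,2]$.

(d) Take $l=0$, $\eta=0$, $u_0=Re_0$ and $\omega_n=c_0g_nr^\rho$, where
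$c_0=\frac123^{-\rho}$. We check the hypotheses. First, $\<u,F(u)\>_0=0$. During
stage $n$ we have $\<Q_ju,F(u)\>_0=0$ for $j\neq n$. Moreover $r\leq3\cA_n(u)$ and
$4^n|x_{n-1}x_n|\leq2\cD_n(u)$, which gives (\ref{Flux}). Next,
$g_n\leq C_\eps2^{\eps n}$ for every $\eps>0$. Since $N\rho>1$, it follows that
\begin{align*}
\|F(u)-F(v)\|_{-1}&\leq C(\|u\|_N+\|v\|_N)^\rho\|u-v\|_0,\\
\|F(u)\|_{m-1}&\leq Cg_n2^{n(m+1)}r^{1+\rho}
\leq C\|u\|_\sigma^\rho\|u\|_{m+1-\eps},\qquad m\geq1,
\end{align*}
with $\eps=\min(1,\sigma\rho/2)$. By interpolation and Young's inequality,
$$
2\<u,F(u)\>_m\leq\|u\|_{m+1}^2+C(1+\|u\|_{\max(m-1,\sigma)})^C .
$$
So $({\bf A}1_N)$, $({\bf A}2^*_N)$ and $({\bf A}3_\cN)$ hold, with constants
independent of the times $t_n$.

By (\ref{Loss}), $c_0r^\rho$ decreases by at most $\pi\rho/g_n$ in stage $n$.
Suppose that
\begin{equation}\label{Bud}
c_0R^\rho\geq2+\pi\rho\sum_{j=1}^n\frac1{g_j}.
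\end{equation}
A continuity argument shows that the first $n$ stages are completed with
$c_0r^\rho\geq2$. Hence $\|u(t_n)\|_s\geq2^{ns}$ for $s>0$. If (\ref{Osg}) fails,
one value of $R$ satisfies (\ref{Bud}) for all $n$, and every norm $\|u\|_s$ with
$s>0$ is unbounded before time $2$. If (\ref{Osg}) holds and $c_0R^\rho\geq4$, then
(\ref{Bud}) is true for $n=\nu(c_0R^\rho/(2\pi\rho))-1$, and we stop after that
stage.

For the last assertion, let $g_n\equiv1$ and $u_0=e_0$. On $[0,1]$ take $F=0$ and
$B(u)=u$, with one Brownian motion. Then $u(1)=Re_0$ with $R=e^{W(1)-1/2}$. From
time $1$ on, use the above construction for this $R$, whose switching times are
$\cF_1$-measurable. The hypotheses still hold. When $R$ is large,
$\sup_{t\leq3}\|u\|_1\geq2^{cR^\rho-1}$. Since $R$ is log-normal, this variable has
no finite moment of positive order.
\end{proof}

\begin{remark}
Theorem \ref{Main1} does cover noises which violate coercivity at level $\cN$ by an
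arbitrary factor. Let $N<\cN$, $A>0$ and $F=0$. With one Brownian motion, let $B$ be
the linear map with $Be_{\cN n}=Ae_{(\cN+1)n}$ for $n\geq0$, and $Be_j=0$ for all
other $j$. Then $\|Bu\|_m\leq A\|u\|_{m+m/\cN}$, so our hypotheses hold for every
$A$. However, $\|Bu\|_\cN=A\|u\|_{\cN+1}$ for all multiples $u$ of $e_{\cN n}$.
\end{remark}

\section{A Supercritical Stochastic Kuramoto--Sivashinsky Equation on the Real Line}

We return to (\ref{KS}). Without the logarithm, the power $7$ is critical for the
$L^2$-norm; see \cite{GMP} for the deterministic equation. Let $\mW^s$ be the usual
$L^2$-Sobolev space on $\mR$. We assume that the sum over $k$ is finite, that
$b_k$ and $f_k'$ belong to $C_b^\infty(\mR)$, that $f_k(0)=0$, and that
$h_k\in\bigcap_s\mW^s$.

Take $\mH=L^2(\mR)$, let $\cL$ have symbol $-\xi^4/\log(e+|\xi|)$, and put
$$
F(u)=-\p_x^2u+\p_x(u^7),\qquad B_k(u)=b_k\p_xu+f_k(u)+h_k .
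$$
For $s\geq0$ and $\eps>0$ we have
\begin{equation}\label{Sob}
\|u\|_s\leq C\|u\|_{\mW^{2s}}\leq C_\eps\|u\|_{s+\eps},\qquad
\|u\|_{L^\infty}\leq C_\eps\|u\|_{1/4+\eps}.
\end{equation}

\begin{lemma}\label{Ver}
These coefficients satisfy $({\bf A}1_1)$, $({\bf A}2^*_1)$ and $({\bf A}3_\cN)$ for
every $\cN$, with $\eta=\frac23$, $\theta=\frac12$, $\kappa=\frac1{30}$, $\rho=6$
and $g_n=Cn$.
\end{lemma}
\begin{proof}
Condition $({\bf A}1_1)$ follows from (\ref{Sob}) and the boundedness of
$\p_x:\mH^0\to\mH^{-1}$. Condition (\ref{En}) follows from
$\<u,F(u)\>_0=\|\p_xu\|_0^2$.

For integers $j\geq1$ we use the Moser estimates
(\cite[Chapter 13, Section 3]{Tay})
$$
\|u^7\|_{\mW^j}\leq C\|u\|_{L^\infty}^6\|u\|_{\mW^j},\qquad
\|f_k(u)\|_{\mW^j}\leq C(1+\|u\|_{L^\infty})^{j-1}\|u\|_{\mW^j}.
$$
With (\ref{Sob}) and $\eps=\sigma/2$, they give for $m\geq1$
\begin{align*}
\|B(u)\|_m&\leq C\|u\|_{m+2/3}+C(1+\|u\|_{1/3})^{2m-1}(1+\|u\|_{m+1/6}),\\
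\|F(u)\|_{m-1}&\leq C\|u\|_{m+\eps}+C\|u\|_{1/4+\eps}^6\|u\|_{m-1/2+\eps}.
\end{align*}
By interpolation, for some $\gamma<1$,
\begin{align*}
\|B(u)\|_m&\leq C(1+\|u\|_{m-1})^{2m}(1+\|u\|_{m+1})^{5/6},\\
\|F(u)\|_{m-1}&\leq C(1+\|u\|_{\max(m-1,\sigma)})^7(1+\|u\|_{m+1})^\gamma .
\end{align*}
The only delicate case is the nonlinear part of $F$ for $m=1$. There we interpolate
between $\mH^\sigma$ and $\mH^2$, and the power of $\|u\|_2$ is
$(2+7\eps-7\sigma)/(2-\sigma)<1$. Young's inequality now gives $({\bf A}3_\cN)$ and
the version of (\ref{Co}) required in $({\bf A}2^*_1)$.

It remains to prove (\ref{Flux}).  Let $v=Q_nu$. Outside a compact set of
frequencies, $\xi^2$ is at most half the symbol of $\Lambda^2$. Hence
$$
\<v,-\p_x^2u\>_0=\|\p_xv\|_0^2\leq\tfrac12\|v\|_1^2+C2^{-n}\|u\|_0^2 .
$$
Since $\int v^7\p_xv\,\dif x=0$, we also have
$$
\<v,\p_x(u^7)\>_0=-\int_\mR(u^7-v^7)\,\p_xv\,\dif x .
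$$
Expand the integrand into products of eight blocks $\Delta_ju$, one of which is
differentiated. In each product the ordered indices $j_1\leq\dots\leq j_8$ satisfy
$j_1<n\leq j_8$. The Fourier transform of $\Delta_ju$ is supported in
$|\xi|\leq\xi_j:=C2^{j/2}(j+1)^{1/4}$. By Bernstein's inequality, the integral of
such a product is at most
$$
C\xi_{j_8}\prod_{i=1}^6\big(\xi_{j_i}^{1/2}\|\Delta_{j_i}u\|_0\big)\,
\|\Delta_{j_7}u\|_0\|\Delta_{j_8}u\|_0 .
$$
Let $d=j_8-j_1$, so that $|j_i-n|\leq d$ for all $i$. Then
\begin{gather*}
\|\Delta_{j_i}u\|_0\leq2^{\kappa d}\cA_n(u),\qquad
\|\Delta_{j_i}u\|_0\leq2^{-j_i+\kappa d/2}\cD_n(u)^{1/2},\\
j_i+1\leq2n(d+1),\qquad
\frac{j_8}2+\frac{j_1+\dots+j_6}4-j_7-j_8\leq-\frac d4 .
\end{gather*}
Use the first bound for $i\leq6$ and the second for $i=7,8$. The integral is then at
most
$$
Cn(d+1)2^{(7\kappa-1/4)d}\cA_n(u)^6\cD_n(u).
$$
There are at most $(2d+1)^8$ products with a given $d$, and $7\kappa<\frac14$.
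Summation over $d$ proves (\ref{Flux}).
\end{proof}

Since $\sum1/n=\infty$ and $\nu(y)\leq e^{Cy}$, Lemma \ref{Ver} and
Theorem \ref{Main2} give the following result.

\begin{theorem}
For every $u_0\in\mW^2$, equation (\ref{KS}) has a unique global solution. Almost
surely, $u\in C((0,\infty);\mW^s)$ for all $s$. If $u_0\in\bigcap_s\mW^s$, this
continuity holds on $[0,\infty)$. For $T>0$ and $R\geq1+\|u_0\|_1$,
$$
\mP\Big(\sup_{t\leq T}\|u(t)\|_{L^2}<R,\
\sup_{t\leq T}\|u(t)\|_1>\exp\exp(CR^6)\Big)\leq Ce^{-R}.
$$
\end{theorem}

\end{document}
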